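# A short proof of the Foiaş–Strătilă theorem for independent Helson sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parreau proved that, for an ergodic action of a locally compact second countable abelian group, an $L^2$ function whose spectral measure is continuous and concentrated on an independent Helson set is Gaussian. We give a short, elementary proof. The new step is the inequality $\|f\|_p\le\alpha^{-1}\sqrt p\,\|f\|_2$ for functions with spectrum in a Helson-$\alpha$ set. It follows from the mean ergodic theorem by randomizing the translates of $f$. The theorem then reduces to Lyapunov's proof of the central limit theorem.

## 1. Introduction

Let $G$ be a locally compact second countable abelian group, written additively, with dual group $\Gamma$, written multiplicatively. Let $G$ act by measure-preserving automorphisms on a standard probability space $(X,\mu)$, and let $(T_g)$ be the associated strongly continuous unitary representation on complex $L^2(\mu)$. For a complex Borel measure $\nu$ on $\Gamma$, put $\hat\nu(g)=\int\gamma(g)\,d\nu(\gamma)$ and let $\|\nu\|$ be its total variation norm. The spectral measure $\sigma_f$ of $f\in L^2$ is defined by $\hat\sigma_f(g)=\langle T_gf,f\rangle$.

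A closed set $K\subset\Gamma$ is a *Helson-$\alpha$ set*, where $0<\alpha\le1$, if
$$\alpha\|\nu\|\le\sup_{g\in G}|\hat\nu(g)|\qquad\text{for every complex measure $\nu$ concentrated on }K.$$
It is *independent* if a relation $\gamma_1^{n_1}\cdots\gamma_k^{n_k}=1$, with distinct $\gamma_j\in K$ and $n_j\in\mathbb Z$, forces every $\gamma_j^{n_j}=1$. Elements of finite order are allowed.

**Theorem 1** (Parreau [P, Theorem 1 and Corollary 1]). *Suppose that the action is ergodic, that $f\in L^2(\mu)$, and that $\sigma_f$ is continuous and concentrated on an independent Helson set. Then $f$ is Gaussian. More precisely, the real and imaginary parts of the functions $T_gf$, $g\in G$, form a centered jointly Gaussian family.*

### Previous work

For $G=\mathbb Z$ and Kronecker sets, this is the theorem of Foiaş and Strătilă [FS]. The only proof of Theorem 1 that I know is Parreau's. After reducing to countable groups and totally disconnected supports, it has three parts.

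1. The spectral projection onto a compact Helson set has norm $O(p)$ on $L^p$. This uses the Drury–Varopoulos–Herz separation theorem, Méla's logarithmic estimate and Riesz–Thorin interpolation.
2. Under Carleman's moment condition, disjoint spectral pieces of a function are independent. This uses Foiaş's theorem on the spectrum of a product and a multivariate Denjoy–Carleman argument.
3. A spectral process with independent increments is Gaussian. This extends a theorem of Zsidó, and uses càdlàg versions and an analysis of their jumps.

### What is new

The contribution of this paper is a simpler proof of Theorem 1, in the same generality. It rests on the following inequality, which I have not found in the literature.

**Theorem 2.** *Suppose that the action is ergodic, that $f\in L^2(\mu)$, and that $\sigma_f$ is concentrated on a Helson-$\alpha$ set. Then*
$$\|f\|_p\le\alpha^{-1}\sqrt p\,\|f\|_2\qquad(2\le p<\infty).$$

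This one inequality removes the machinery from all three parts. It is proved directly from the definition of a Helson set, and replaces part 1. The growth rate $\sqrt p$ makes the exponential series converge in $L^2$, which replaces quasi-analyticity in part 2. The $L^2$ norm on the right gives Lyapunov's condition, which replaces part 3. No reduction on $G$ is needed.

For a compact group acting on itself, Theorem 2 is Rudin's inequality for Sidon sets [R1]. Rudin's proof randomizes the Fourier coefficients of $f$, whereas we randomize its translates. The plan of cutting $f$ into independent spectral pieces comes from [FS]. Obtaining independence from the spectra of products, as in Step 1 of Section 4, is Parreau's idea. Lemma 3 is due to Foiaş [F], and we include a proof.

### Standard facts

Beyond basic measure theory and probability, we use only the following.

**(a) The spectral theorem.** There is a projection-valued measure $B\mapsto\pi_B$ on $\Gamma$ such that $T_g=\int\gamma(g)\,d\pi(\gamma)$. Thus $\pi_A\pi_B=\pi_{A\cap B}$ and $\sigma_f(B)=\|\pi_Bf\|_2^2$. The closed subspace $H(B)=\pi_BL^2$ consists of the functions whose spectral measure is concentrated on $B$. Complex conjugation maps $H(B)$ onto $H(B^{-1})$. The space $H(\{1\})$ consists of the invariant functions, so $\pi_{\{1\}}h=\int h\,d\mu$ for an ergodic action.

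**(b) The mean ergodic theorem.** For $h\in L^2$, the function $\pi_{\{1\}}h$ is an $L^2$ limit of convex combinations of translates of $h$. (The element of least norm in the closed convex hull of the translates is invariant, and $\pi_{\{1\}}$ is constant on that hull.)

**(c) Two facts about $L^1(G)$.** A function $a\in L^1(G)$ is determined by its transform $\hat a(\gamma)=\int a(g)\gamma(g)\,dg$. If $A\subset U\subset\Gamma$, with $A$ compact and $U$ open, then some $\hat a$ equals $1$ on $A$ and $0$ outside $U$ [R2, Theorem 2.6.2].

## 2. Proof of Theorem 2

Let $\xi_1,\xi_2,\dots$ be independent standard complex Gaussian variables on an auxiliary probability space, with expectation $\mathbb E$. Put $m_p=(\mathbb E|\xi_1|^p)^{1/p}$, so that $m_p^p=(p/2)!$. We have $m_1=\sqrt\pi/2$ and $m_2=1$. Since $x!\le x^x$ for real $x\ge1$, we also have $m_p/m_1\le\sqrt p$ for $p\ge2$.

Given $g_1,\dots,g_n\in G$ and weights $w_k\ge0$ with $\sum w_k=1$, define
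$$P(\gamma)=\sum_k\sqrt{w_k}\,\xi_k\,\gamma(g_k),\qquad Rh=\sum_k\sqrt{w_k}\,\xi_k\,T_{g_k}h,\qquad Sh=\Big(\sum_kw_k\,|T_{g_k}h|^2\Big)^{1/2}.$$
For fixed $\gamma$, the variable $P(\gamma)$ has the law of $\xi_1$. For fixed $x\in X$, the variable $Rh(x)$ has the law of $Sh(x)\,\xi_1$. Hence, by Jensen's inequality and Fubini's theorem,
$$\mathbb E|P(\gamma)|=m_1,\qquad \mathbb E\|Rh\|_p\le m_p\|Sh\|_p,\qquad \mathbb E\|Rh\|_2\le\|Sh\|_2=\|h\|_2.\tag{1}$$

Let $K$ be the Helson set and let $1/p+1/q=1$. Fix $u\in L^\infty(\mu)$ and put $\nu(B)=\langle\pi_Bf,u\rangle$. The measure $P\nu$ is concentrated on $K$, and by (a) its Fourier transform at $g$ is $\langle T_gRf,u\rangle$.

We do not yet know that $f\in L^p$, so we write $f=b+r$ with $b=f\,\mathbf 1_{\{|f|\le M\}}$. The Helson property and Hölder's inequality give
$$\alpha\int|P|\,d|\nu|\le\sup_{g}|\langle T_gRf,u\rangle|\le\|Rb\|_p\|u\|_q+\|Rr\|_2\|u\|_2 .$$
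Take expectations, and use (1) and $|\langle f,u\rangle|=|\nu(\Gamma)|\le\|\nu\|$. This gives
$$\alpha\,m_1|\langle f,u\rangle|\le m_p\|Sb\|_p\|u\|_q+\|r\|_2\|u\|_2.\tag{2}$$

Here $(Sb)^2$ is an arbitrary convex combination of translates of $|b|^2$. By (b) and ergodicity, a sequence of such combinations converges in $L^2$ to the constant $\|b\|_2^2$. Since $0\le Sb\le M$, bounded convergence gives $\|Sb\|_p\to\|b\|_2\le\|f\|_2$ along this sequence.

Pass to this limit in (2), and then let $M\to\infty$, so that $\|r\|_2\to0$. We obtain
$$|\langle f,u\rangle|\le\alpha^{-1}\sqrt p\,\|f\|_2\,\|u\|_q\qquad\text{for all }u\in L^\infty(\mu).$$
The converse of Hölder's inequality finishes the proof. $\square$

## 3. The spectrum of a product

**Lemma 3** (Foiaş). *Let $A,B\subset\Gamma$ be compact. If $u\in H(A)$, $v\in H(B)$ and $uv\in L^2$, then $uv\in H(AB)$.*

*Proof.* For $a\in L^1(G)$, write $T_a=\int a(g)T_g\,dg=\int\hat a\,d\pi$. Fix $\chi\notin AB$, and choose compact neighbourhoods $A'$ of $A$ and $B'$ of $B$ with $\chi\notin A'B'$. By (c), there are $a,b,c\in L^1(G)$ such that:

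- $\hat a=1$ on $A$ and $\hat a=0$ outside $A'$;
- $\hat b=1$ on $B$ and $\hat b=0$ outside $B'$;
- $\hat c(\chi)=1$ and $\hat c=0$ on $A'B'$.

Then $u=T_au$ and $v=T_bv$. Since each $T_g$ is multiplicative, Fubini's theorem gives, in $L^1(\mu)$,
$$T_c(uv)=\iint k(s,t)\,(T_su)(T_tv)\,ds\,dt,\qquad k(s,t)=\int c(g)\,a(s-g)\,b(t-g)\,dg .$$
The Fourier transform of $k\in L^1(G\times G)$ is $\hat a(\gamma)\,\hat b(\gamma')\,\hat c(\gamma\gamma')$, which vanishes identically. So $k=0$, and $\int|\hat c|^2\,d\sigma_{uv}=\|T_c(uv)\|_2^2=0$. Thus $\sigma_{uv}$ vanishes on a neighbourhood of every $\chi\notin AB$. $\square$

## 4. Proof of Theorem 1

Let $K$ be the independent Helson-$\alpha$ set. For compact $A\subset K$, let $\mathrm{Gp}(A)$ be the subgroup generated algebraically by $A$. It is $\sigma$-compact, hence Borel. All integrals in this section are with respect to $\mu$.

**Step 1.** *If $A,B\subset K$ are disjoint compact sets, $u\in H(\mathrm{Gp}(A))$ and $v\in H(\mathrm{Gp}(B))$, then $\int uv=\int u\int v$.*

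Independence of $K$ gives $\mathrm{Gp}(A)\cap\mathrm{Gp}(B)=\{1\}$. Also $\bar v\in H(\mathrm{Gp}(B))$, because a subgroup is symmetric. By ergodicity,
$$\int uv=\langle\pi_{\mathrm{Gp}(A)}u,\pi_{\mathrm{Gp}(B)}\bar v\rangle=\langle\pi_{\{1\}}u,\bar v\rangle=\int u\int v .$$

**Step 2.** *If $A\subset K$ is compact, $h\in H(A)$ and $Y=\operatorname{Re}h$, then $Y$ and $e^{iY}$ belong to $H(\mathrm{Gp}(A))$.*

By Theorem 2,
$$\|Y^n\|_2\le\|h\|_{2n}^n\le\big(\alpha^{-1}\sqrt{2n}\,\|h\|_2\big)^n\qquad(n\ge1).$$
As $n!\ge(n/e)^n$, the series $e^{iY}=\sum_{n\ge0}(iY)^n/n!$ converges in $L^2$. We have $Y\in H(A\cup A^{-1})$, so Lemma 3 and induction give $Y^n\in H((A\cup A^{-1})^n)$. Every term of the series therefore lies in the closed subspace $H(\mathrm{Gp}(A))$, and so does the sum.

**Step 3.** *We have*
$$\int e^{i\operatorname{Re}f}=\exp\big(-\tfrac12\|\operatorname{Re}f\|_2^2\big).\tag{3}$$

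Let $0<\varepsilon\le1$. Since $\sigma_f$ has no atoms, we can partition $K$ into finitely many Borel sets of $\sigma_f$-measure at most $\varepsilon^2$. By inner regularity, we can shrink them to disjoint compact sets $K_1,\dots,K_n$, losing total measure at most $\varepsilon^2$. The functions $f_j=\pi_{K_j}f$ then satisfy
$$\|f_j\|_2\le\varepsilon,\qquad\sum_j\|f_j\|_2^2\le\|f\|_2^2,\qquad\Big\|f-\sum_jf_j\Big\|_2\le\varepsilon .$$
They have mean zero, because $\sigma_f(\{1\})=0$.

Put $Y_j=\operatorname{Re}f_j$, $s_j=\|Y_j\|_2$ and $W=\sum_jY_j$. By Steps 1 and 2, the $Y_j$ are pairwise orthogonal. The same steps, with $A=K_1\cup\dots\cup K_{j-1}$ and $B=K_j$, give
$$\int e^{i(Y_1+\dots+Y_j)}=\int e^{i(Y_1+\dots+Y_{j-1})}\int e^{iY_j}.$$
Therefore
$$\|W\|_2^2=\sum_js_j^2,\qquad\int e^{iW}=\prod_j\int e^{iY_j}.\tag{4}$$

Compare both $\int e^{iY_j}$ and $e^{-s_j^2/2}$ with $1-s_j^2/2$. Taylor's formula, Theorem 2 with $p=3$, and $s_j\le\|f_j\|_2\le1$ give
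$$\Big|\int e^{iY_j}-e^{-s_j^2/2}\Big|\le\frac{\|Y_j\|_3^3}{6}+\frac{s_j^4}{8}\le\Big(\frac{\sqrt3}{2\alpha^3}+\frac18\Big)\|f_j\|_2^3\le\alpha^{-3}\varepsilon\,\|f_j\|_2^2 .$$
For numbers of modulus at most $1$, we have $|\prod z_j-\prod z_j'|\le\sum|z_j-z_j'|$. So (4) yields
$$\Big|\int e^{iW}-\exp\big(-\tfrac12\|W\|_2^2\big)\Big|\le\alpha^{-3}\varepsilon\,\|f\|_2^2 .$$
Since $\|W-\operatorname{Re}f\|_2\le\varepsilon$, letting $\varepsilon\to0$ proves (3).

**Conclusion.** A finite sum $h=\sum c_kT_{g_k}f$, with $c_k\in\mathbb C$, has $\sigma_h\ll\sigma_f$. It therefore satisfies the hypotheses of the theorem, and (3) holds for $h$. Every real linear combination of the functions $\operatorname{Re}T_gf$ and $\operatorname{Im}T_gf$ is the real part of such an $h$. So every finite subfamily of these functions has the joint characteristic function of a centered Gaussian vector. $\square$

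## 5. Complements

Nothing in this section is needed for Theorem 1.

**Circular symmetry.** Independence gives $K\cap K^{-1}\subset\{\gamma:\gamma^2=1\}$. Suppose that the latter set is $\sigma_f$-null, which is automatic for $G=\mathbb Z^d$ or $\mathbb R^d$. Then the translates of $f$ are orthogonal to $H(K^{-1})$, so $\int (T_gf)(T_{g'}f)\,d\mu=0$ for all $g,g'$. The Gaussian process in Theorem 1 is then circularly symmetric. Some such condition is needed: if $\Gamma$ has exponent $2$, then $H(K)$ is stable under taking real parts.

**The spectral projection.** The proof in Section 2 also improves the bound $O(p)$ of [P, Theorem 3] to the optimal order.

**Corollary 4.** *For any measure-preserving action of $G$, ergodic or not, and any Helson-$\alpha$ set $K$,*
$$\|\pi_Kh\|_p\le\alpha^{-1}\sqrt p\,\|h\|_p\qquad(2\le p<\infty,\ h\in L^p(\mu)).$$

*Proof.* Put $f=\pi_Kh$, and let $Q=\pi_{\{1\}}$, the conditional expectation on the invariant sets. Section 2 used ergodicity only to identify the limit of $(Sb)^2$. In general this limit is $Q(|b|^2)\le Q(|f|^2)$, so the same proof gives
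$$\|f\|_p\le\alpha^{-1}\sqrt p\,\big\|Q(|f|^2)^{1/2}\big\|_p .$$
For an invariant set $E$, multiplication by $\mathbf 1_E$ commutes with every $T_g$, hence with $\pi_K$. So $\|\mathbf 1_Ef\|_2\le\|\mathbf 1_Eh\|_2$ for all such $E$, that is, $Q(|f|^2)\le Q(|h|^2)$. The result follows because $Q$ is a contraction on $L^{p/2}$. $\square$

To see that the order $\sqrt p$ is optimal, take a perfect Kronecker set $K\subset\mathbb T$ and the Gaussian automorphism defined by a continuous symmetric probability measure on $K\cup K^{-1}$. This system is weakly mixing, $1\notin K$, and $H(K)\ne\{0\}$. Choose a bounded $h$ with $\pi_Kh\neq0$. By Theorem 1, $\pi_Kh$ is a nonzero centered Gaussian variable. Hence $\|\pi_Kh\|_p\ge c\sqrt p$ for some $c>0$, while $\|h\|_p\le\|h\|_\infty$.

**Scope.** Parreau's intermediate result [P, Theorem 2] assumes Carleman's condition in place of the Helson property. It is a separate statement, which is neither used nor reproved here.
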